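\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
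\DeclareMathOperator{\trdeg}{trdeg}

\title{Regular functions on symplectic leaves in bundle moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the affine symplectic leaves of the Feigin--Odesskii--Polishchuk Poisson structure on $\bP^{n-1}$, for all $n$. The leaves in question are attached to sums $\cN\oplus\cN'$ of line bundles of degrees $d\ge2$ and $d+k>d$ on an elliptic curve. For very general $\cN,\cN'$ there is a dichotomy. The leaf is quasi-affine if $d=2$, if $k\le2$, or if $(d,k)$ is one of $(3,3)$, $(3,4)$, $(3,5)$, $(4,3)$. In all other degrees every regular function on it is constant. The same list describes exactly when Chirvasitu's compactification of the leaf is of Fano type. The algebra of regular functions on a leaf is always finitely generated.
\end{abstract}

\noindent{\em Key words: elliptic curve; Poisson structure; symplectic leaf; affine variety; anticanonical divisor; Fano type; Steiner bundle; Coulomb branch}

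\medskip
\noindent MSC 2020: 14H60; 53D17; 14E30; 14J42; 14C20

\tableofcontents

\section*{Introduction}

Fix a complex elliptic curve $E$ and a line bundle $\cL$ on it of degree $n\ge3$. Feigin--Odesskii \cite{FO} and Polishchuk \cite{Pol} equip
\[
\bP^{n-1}=\bP\,\mathrm{Ext}^1(\cL,\cO_E)
\]
with a Poisson structure. By the work of Chirvasitu, Kanda and Smith \cite{CKS}, its symplectic leaves are the loci $L(\cE)$ of extensions with a prescribed middle term $\cE$.

Among the basic problems about these leaves listed in \cite[\S1.2]{CKS} is that of deciding which are affine or quasi-affine. The following is known.
\begin{itemize}
\item For semistable $\cE$ the leaf is affine, unless $\cE$ is a non-split self-extension of a line bundle. In that case it is quasi-affine and not affine \cite[\S1.4]{CKS}.
\item Apart from points, the other leaves have
\[
\cE=\cN\oplus\cN',\qquad d:=\deg\cN\ge2,\qquad d':=\deg\cN'=d+k,\qquad k\ge1,
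\]
and dimension $2d-2$. Chirvasitu \cite{Chi} realizes each of them as the complement of an anticanonical divisor in a projective bundle $\widetilde L(\cE)$, and uses this to settle the case $d=2$: such a leaf is affine unless $\cN'$ is a power of $\cN$.
\end{itemize}
From now on $\cE=\cN\oplus\cN'$ is as in the second item. The known cases suggest that a general leaf should be affine. This turns out to be rare.

\begin{theoremN}\label{th:A}
The leaf $L(\cE)$ is affine if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $k=1$;
\item $d=2$ and $\cN'$ is not a tensor power of $\cN$;
\item $(d,k)=(3,3)$ and $\cN'^{\otimes2}\not\cong\cN^{\otimes4}$.
\end{enumerate}
\end{theoremN}

Most leaves fail to be affine for a drastic reason. Call the pair $(d,k)$
\begin{itemize}
\item \emph{positive} if $d=2$, or $k\le2$, or $(d,k)\in\{(3,3),(3,4),(3,5),(4,3)\}$;
\item \emph{marginal} if $(d,k)\in\{(3,6),(4,4)\}$;
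\item \emph{rigid} otherwise.
\end{itemize}
Call $\cN$ and $\cN'$ \emph{independent} if they are linearly independent in $\Pic(E)\otimes\bQ$, that is, if $\cN^{d'}\otimes\cN'^{-d}$ is not torsion. In a given $\bP^{n-1}$ this excludes only countably many of the leaves under consideration.

\begin{theoremN}\label{th:B}
Let $\cO(L)$ be the algebra of regular functions on $L=L(\cE)$.
\begin{enumerate}[(1)]
\item If $(d,k)$ is positive, then $\trdeg\cO(L)=\dim L$. If in addition $\cN,\cN'$ are independent, then $L$ is quasi-affine.
\item If $(d,k)$ is marginal, then $\trdeg\cO(L)\le\frac12\dim L$, and $\cO(L)=\bC$ for independent $\cN,\cN'$. For every $\cN$ there is nevertheless some $\cN'$ with $\cO(L)\ne\bC$.
\item If $(d,k)$ is rigid, then $\cO(L)=\bC$.
\end{enumerate}
\end{theoremN}

For instance, once $n\ge13$, no leaf of dimension between $4$ and $n-5$ carries a non-constant regular function. The same list also governs the birational geometry of the compactification.

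\begin{theoremN}\label{th:C}
The algebra $\cO(L(\cE))$ is always finitely generated. The variety $\widetilde L(\cE)$ is of Fano type if and only if $(d,k)$ is positive.
\end{theoremN}

Two questions about \emph{dependent} $\cN,\cN'$ in sporadic degrees are not settled here: which of them give quasi-affine leaves in degrees $(3,4)$, $(3,5)$, $(4,3)$, and exactly which of them admit non-constant functions in the two marginal degrees. In all other degrees quasi-affineness is decided for every $\cN,\cN'$; see Propositions \ref{pr:k2} and \ref{pr:33}.

Section \ref{se:coord} expands a function on the leaf as a Laurent polynomial with coefficients on an abelian variety. In Section \ref{se:lead} we count the zeros of its leading coefficient. This gives the inequality $(d-2)(k-2)\le4$, and a finer local analysis removes $(5,3)$ and $(6,3)$. Section \ref{se:fg} shows that a single non-constant function makes the minimal model program available on $\widetilde L(\cE)$. Functions are constructed in Section \ref{se:exist}, and Theorem \ref{th:A} is proved in Section \ref{se:aff}. Section \ref{se:lit} discusses related work, including a parallel with the classification of five-dimensional gauge theories.

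\section{Coordinates and complete curves}\label{se:coord}

We begin with the compactification. Projectivizations parametrize lines, and $\sigma(-)\in E$ is the sum of a divisor class.

\begin{notation}
Set $\cM:=\cN'\otimes\cN^{-1}$ and
\[
V:=H^0(\cN),\qquad W:=H^0(\cM),\qquad V':=H^0(\cN').
\]
The multiplication $\beta:V\otimes W\to V'$ defines a rank-$d$ bundle on $\bP V$ through
\begin{equation}\label{eq:Q}
0\to W\otimes\cO(-1)\to V'\otimes\cO\to\cQ\to0.
\end{equation}
Its fiber at $[s]$ is $V'/sW=H^0(\cN'|_D)$, where $D$ is the zero divisor of $s$. Put $X:=\bP\cQ$. We write its points as $[s,s']$, with $s'\notin sW$. Let $\zeta$ be the class of $\cO_X(1)$ and $h$ the hyperplane class of $\bP V$. Let $Y\subset X$ be the locus where $s$ and $s'$ have a common zero.
\end{notation}

We use the following facts from \cite[Theorems A and B, \S\S2 and 4]{Chi}.
\begin{itemize}
\item $X=\widetilde L(\cE)$, and the leaf is $L=X\setminus Y$.
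\item $Y$ is a prime divisor of class $d\zeta+d'h=-K_X$. Its normalization $Y'$ is smooth and parametrizes points $[s,s']$ together with a marked common zero.
\item If $d=2$, then $Y\cong E$ and $X$ is a Hirzebruch surface $\Sigma_e$ with $e\le2$. For odd $k$ we have $e=1$.
\end{itemize}
Let $\rho$ be an equation of $Y$. Then $\cO(L)=\bigcup_m\rho^{-m}H^0(X,mY)$, so $\trdeg\cO(L)$ is the Iitaka dimension of $Y$.

\begin{remark}\label{re:branch}
Suppose the common zero divisor of $s$ and $s'$ is reduced. By the implicit function theorem, each of its points $p$ contributes one smooth branch of $Y$ through $[s,s']$, with conormal covector
\[
(\dot s,\dot s')\longmapsto \dot s'(p)\,ds(p)-\dot s(p)\,ds'(p).
\]
There are at most $d-1$ such points. They impose independent conditions on both $V$ and $V'$, so the branches cross normally.
\end{remark}

Next we order the zeros of $s$. Put
\[
A:=\Bigl\{z\in E^d\ \Big|\ \sum z_i=\sigma(\cN)\Bigr\},\qquad
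\Delta_{ij}:=\{z_i=z_j\},\qquad A^\circ:=A\setminus\bigcup\Delta_{ij}.
\]
Thus $\bP V=A/\mathfrak S_d$. Over $A^\circ$ the values $y_i:=s'(z_i)$ are homogeneous coordinates on the fibers of $X$, and $Y=\{y_1\cdots y_d=0\}$. Every $f\in\cO(L)$ therefore has a finite expansion
\[
f=\sum_{\lambda\in\bZ^d,\ \sum\lambda_i=0}f_\lambda\,y^\lambda,
\qquad f_\lambda\in H^0\Bigl(A^\circ,\bigotimes_i z_i^*\cN'^{-\lambda_i}\Bigr).
\]
Its \emph{support} $\{\lambda\mid f_\lambda\neq0\}$ is $\mathfrak S_d$-invariant. If the support is $\{0\}$, then $f$ descends along the smooth surjection $L\to\bP V$ and is constant. For non-constant $f$ we call the lexicographically largest element of the support the \emph{leading exponent}. It satisfies $\lambda_1\ge\dots\ge\lambda_d$ and $\lambda_1>0$.

For $z\in A$, let $x(z)\in Y$ be the unique point where $s$ vanishes on $z_1+\dots+z_d$ and $s'$ vanishes on $z_2+\dots+z_d$. These points form the deepest stratum $Z$ of $Y$. Near $x(z)$ with $z\in A^\circ$, we identify $Z=\{y_2=\dots=y_d=0\}$ with $A$.

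Complete curves in the leaf force a relation between $\cN$ and $\cN'$.

\begin{lemma}\label{le:curves}
We have $(h+\cN)\cdot(\zeta+\cN')=0$ in $\mathrm{CH}^2(L\times E)$. If a smooth complete curve $\Gamma$ maps non-constantly to $L$, then
\[
h\cdot\Gamma>0\qquad\text{and}\qquad \cN'^{\,h\cdot\Gamma}\otimes\cN^{\,\zeta\cdot\Gamma}\cong\cO_E.
\]
In particular, $L$ contains no complete curves when $\cN,\cN'$ are independent.
\end{lemma}
\begin{proof}
The universal zero divisor of $s$ in $L\times E$ has class $h+\cN$, and $s'$ trivializes $\zeta+\cN'$ on it. This proves the first claim. Pulling it back to $\Gamma\times E$ and pushing it forward to $E$ gives the relation. The inequality holds because the fibers of $L\to\bP V$ are affine.
\end{proof}

\section{Leading coefficients}\label{se:lead}

Throughout this section $d\ge3$. The leading coefficient of a function has bounded poles, and for odd $k$ it has forced zeros as well. We treat these in turn.

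\begin{lemma}\label{le:poles}
If $f\in\cO(L)$ has leading exponent $\lambda$, then
\[
B_f:=\dv f_\lambda+\sum_{i<j}(\lambda_i-\lambda_j)\Delta_{ij}
\]
is an effective divisor on $A$.
\end{lemma}
\begin{proof}
Fix $i<j$. Let $R$ be the local ring of $A$ at the generic point of $\Delta_{ij}$, with uniformizer $\epsilon$, and trivialize $\cN'$ generically. Linear coordinates on $\cQ$ over $R$ are given by $u:=(y_i-y_j)/\epsilon$ and the $y_l$ with $l\ne i$. The coefficient $g$ of $\prod_{l\ne i,j}y_l^{\lambda_l}$ in $f$ thus lies in $R[y_j,u][(y_iy_j)^{-1}]$. It is homogeneous of degree $\lambda_i+\lambda_j$.

By the maximality of $\lambda$ and the symmetry of the support, the exponents of $y_i$ and $y_j$ in $g$ are at most $\lambda_i$, and hence at least $\lambda_j$. So $g=(y_iy_j)^{\lambda_j}g_0$ for a binary form $g_0$ of degree $\lambda_i-\lambda_j$. Gauss's lemma gives $g_0\in R[y_j,u]$. Evaluating $g_0$ at $y_j=0$, $u=\epsilon^{-1}$ yields $f_\lambda\in\epsilon^{-(\lambda_i-\lambda_j)}R$.
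\end{proof}

For $k=2\ell+1\ge3$ and $2\le j\le d$, consider the smooth prime divisor
\[
\Theta_j:=\{z\in A\mid \ell z_1+(\ell+1)z_j=\sigma(\cM)\}.
\]

\begin{lemma}\label{le:formal}
Let $k=2\ell+1\ge3$ and $z\in\Theta_2\cap A^\circ$. There are formal coordinates $\eta_2,\dots,\eta_d,\theta,t_1,\dots,t_{d-2}$ on $X$ at $x(z)$ such that
\begin{enumerate}[(a)]
\item $\eta_i$ is a unit multiple of $y_i/y_1$, and $\theta|_Z$ is an equation of $\Theta_2$;
\item every monomial $\eta^\mu\theta^at^b$ in the expansion of any $f\in\cO(L)$ satisfies
\[
a\ge\mu_2-\ell(\mu_3+\dots+\mu_d).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinates come from the formal neighborhood of a rational curve.

\medskip\noindent{\bf The curve.} Put $\cA:=\cO(z_1+z_2)$, so that $\cM\cong\cA^\ell(z_2)$. Let $s_0$ and $\vartheta$ be equations of the divisors $z_3+\dots+z_d$ and $z_2$. Define
\begin{equation}\label{eq:C}
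C:=\bigl\{[s_0u,\ s_0\vartheta v^{\ell+1}]\ \big|\ (u,v)\text{ a basis of }H^0(\cA)\bigr\}\subset X.
\end{equation}
The displayed point depends only on $[u]$. Hence $C\cong\bP^1$, with $h\cdot C=1$ and $\zeta\cdot C=-\ell-1$.

The common zero divisor is $z_3+\dots+z_d$ at all points of $C$ but one. That point is $x(z)$, where $z_2$ is a common zero too. By Remark \ref{re:branch}, $Y$ has normal crossings near $C$, with branches $Y_3,\dots,Y_d$ containing $C$ and one more branch $Y_2$ through $x(z)$. The covector in that remark has bidegree $(1,1)$, so
\[
Y_i\cdot C=(\zeta+h)\cdot C=-\ell\quad(i\ge3),\qquad Y_2\cdot C=Y\cdot C+\ell(d-2)=1.
\]

\medskip\noindent{\bf Its conormal bundle.} Near $C$, the manifold $S:=Y_3\cap\dots\cap Y_d$ is the total space of a family of surfaces $\Sigma_1$, parametrized by the $d-2$ common zeros. These surfaces are the compactified leaves of type $(2,k)$ obtained by dividing out the common zeros. In its own surface $C$ is a section of self-intersection $k-2(\ell+1)=-1$. The $(-1)$-curves of the family sweep out a smooth divisor $S_0\subset S$.

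The flag $C\subset S_0\subset S$ filters the conormal bundle $N^*$ of $C$ in $X$ by bundles with successive quotients $\cO(\ell)^{d-2}$, $\cO(1)$ and $\cO^{d-2}$. The degrees do not increase, so the filtration splits:
\begin{equation}\label{eq:N}
N^*\cong\cO(\ell)^{d-2}\oplus\cO(1)\oplus\cO^{d-2}.
\end{equation}

\medskip\noindent{\bf The coordinates.} Let $\widehat X$ be the completion of $X$ along $C$. By \eqref{eq:N},
\[
H^1\bigl(C,(\Sym^mN^*)(e)\bigr)=0\qquad\text{for }m\ge0,\ e\ge-1.
\]
Thus a line bundle on $\widehat X$ is determined by its degree on $C$, and we write $\cO(e):=\cO(eY_2)$. For $e\ge-1$, sections of $\cO(e)$ extend to $\widehat X$ from any infinitesimal neighborhood of $C$. We may therefore choose
\begin{itemize}
\item equations $\eta_2\in H^0(\cO(1))$ of $Y_2$ and $\eta_i\in H^0(\cO(-\ell))$ of $Y_i$, $i\ge3$;
\item a section $\xi\in H^0(\cO(1))$ not vanishing at $x(z)$;
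\item sections $\theta\in H^0(\cO(-1))$ and $t_i\in H^0(\cO)$ vanishing on $C$, whose differentials span the last two summands of \eqref{eq:N}.
\end{itemize}
Trivializing $\cO(1)$ by $\xi$ turns $\eta,\theta,t$ into coordinates at $x(z)$. The section $\theta$ vanishes on $S_0$, because it has negative degree and $C$ has trivial normal bundle in $S_0$. Since \eqref{eq:C} applies to all nearby points of $\Theta_2$, we have $\Theta_2\subset S_0$. This gives (a).

Each $H^0(C,(\Sym^mN^*)(e))$ is spanned by monomials in $\xi,\eta,\theta,t$. By successive approximation, every section of $\cO(e)$ on $\widehat X$ is a series in such monomials of degree $e$. Apply this to $f\cdot(\eta_2\cdots\eta_d)^r$ with $r\gg0$. We find that $f$ is a series in monomials $\xi^c\eta^\mu\theta^at^b$ with $c\ge0$ and
\[
c+\mu_2-\ell(\mu_3+\dots+\mu_d)-a=0.
\]
This is (b).
\end{proof}

We now intersect $B_f$ with a moving elliptic curve. Put
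\[
\delta:=d^2-(d-2)d'=4-(d-2)(k-2).
\]

\begin{theorem}\label{th:obstr}
Suppose $d\ge3$ and $\cO(L)\ne\bC$.
\begin{enumerate}[(a)]
\item We have $\delta\ge0$.
\item If $d\ge4$ and $k=2\ell+1\ge3$, then $d\delta\ge(\ell(d-2)-1)^3$.
\item If $\delta=0$, then $\cN,\cN'$ are dependent and $\trdeg\cO(L)\le d-1$.
\end{enumerate}
In particular, $(d,k)$ is not rigid.
\end{theorem}
\begin{proof}
Let $f$ be non-constant, with leading exponent $\lambda$. Put $\omega:=(d-1,-1,\dots,-1)$. For general $z\in A$ consider
\[
\gamma:E\to A,\qquad e\mapsto z+\omega e.
\]
Its translates cover $A$, so it meets every effective divisor non-negatively.

\medskip\noindent{\bf (a)} The curve $\gamma$ has degree $d^2$ on each $\Delta_{1j}$ and misses the other diagonals. Therefore
\[
0\le B_f\cdot\gamma=-d'\sum_i\lambda_i\omega_i^2+d^2\sum_{j\ge2}(\lambda_1-\lambda_j)
=-d'd(d-2)\lambda_1+d^3\lambda_1=d\delta\lambda_1.
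\]

\medskip\noindent{\bf (b)} Since $\lambda_1$ is maximal in the support, $f_\lambda y^\lambda$ is one of the terms of $f$ of lowest order along $Z$. Up to a unit, $f_\lambda$ is thus the coefficient of $\eta_2^{\lambda_2}\cdots\eta_d^{\lambda_d}$ in the coordinates of Lemma \ref{le:formal}. That lemma and its permuted versions show that $f_\lambda$ vanishes along $\Theta_j$ to order at least $\ell\lambda_1+(\ell+1)\lambda_j$.

Put $m:=\ell(d-2)-1$. These lower bounds add up to $m\lambda_1$. The $\Theta_j$ are distinct from each other and from the diagonals, and $\Theta_j\cdot\gamma=m^2$. Hence $d\delta\lambda_1\ge m^3\lambda_1$.

\medskip\noindent{\bf (c)} Here $\gamma$ misses $B_f$, so $\gamma^*\cO(B_f)$ is trivial. We have
\[
\sigma(\gamma^*z_i^*\cN')=\omega_i\bigl(\sigma(\cN')-d'z_i\bigr),\qquad \sigma(\gamma^*\Delta_{1j})=d(z_j-z_1).
\]
Using $d^2=(d-2)d'$ and $\sum z_i=\sigma(\cN)$, triviality becomes
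\[
\lambda_1\bigl(d'\sigma(\cN)-d\sigma(\cN')\bigr)-\sum_{j\ge2}\bigl(k\lambda_1+(d+d')\lambda_j\bigr)z_j=0.
\]
This holds for general $z_2,\dots,z_d$. So $\cN,\cN'$ are dependent and $\lambda$ is a multiple of $\omega$.

It follows that a function with a pole of order at most $r$ along $Y$ has leading exponent $m\omega$ with $0\le m\le r$. Its leading coefficient lies in $H^0(A,\cB^m)$, for a fixed line bundle $\cB$ of degree zero on $\gamma$. Such a bundle is not big, so $h^0(\cB^m)=O(m^{d-2})$. Summing over $m$ gives $h^0(X,rY)=O(r^{d-1})$.

\medskip
Finally, the only rigid pairs with $\delta\ge0$ are $(5,3)$ and $(6,3)$. For these, (b) would read $5\ge8$ and $0\ge27$.
\end{proof}

\section{Finite generation and quasi-affineness}\label{se:fg}

We use the standard terminology for singularities of pairs \cite{KM}. The point of the next result is that symmetry forces a non-constant function to have a pole at every log canonical place of $(X,Y)$.

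\begin{proposition}\label{pr:klt}
If $f\in\cO(L)$ is non-constant, then $(X,Y+\epsilon\dv f)$ is a klt pair for small rational $\epsilon>0$.
\end{proposition}
\begin{proof}
{\bf The singularities of $(X,Y)$.} Pass to the total space of $\cQ$, and let $D$ range over all effective divisors of degree $d$. Translating $D$ shows that the latter step only multiplies the pair, analytically locally, by a disc. The result is locally a product of pairs $(\bC^{2e},\{\mathrm{Res}(P,Q)=0\})$, where $P$ is a monic polynomial of degree $e$ and $\deg Q<e$.

Take the finite cover that orders the roots $z_i$ of $P$ and the roots $w_j$ of $P+Q$. The crepant pullback of the boundary is
\[
\sum_{i,j}\{z_i=w_j\}-\sum_{i<j}\{z_i=z_j\}-\sum_{i<j}\{w_i=w_j\},
\]
and the cover preserves the signs of log discrepancies \cite[Proposition 5.20 and its proof]{KM}. Blowing up the diagonals as in \cite{FM} gives a log resolution. It has one divisor for each cluster of at least two variables, and two divisors meet only if their clusters are nested or disjoint. A cluster of $a$ variables $z_i$ and $b$ variables $w_j$ has log discrepancy
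\[
(a+b-1)-ab+\binom a2+\binom b2=\frac{(a-b)^2+a+b}{2}-1.
\]
This is non-negative, and vanishes only for $a=b=1$. So the pair is log canonical, and its log canonical centers are cut out by disjoint equations $z_i=w_j$. In particular, $D$ is reduced at the generic point of each center.

\medskip\noindent{\bf The poles of $f$.} Over $A^\circ$ the boundary is $\{y_1\cdots y_d=0\}$. Hence every log canonical place $\nu$ of $(X,Y)$ is, up to scaling, a monomial valuation in the $y_i$. Its weights $b=(b_1,\dots,b_d)$ are not all equal, and $\nu(f)$ is the minimum of $\langle b,\lambda\rangle$ over the support of $f$.

On the $\mathfrak S_d$-orbit of a non-zero $\lambda$, the function $\langle b,-\rangle$ has mean zero and is not identically zero. So $\nu(f)<0$. On a log resolution of $Y\cup\dv f$, adding $\epsilon\dv f$ thus makes all log discrepancies positive. The divisor $Y+\epsilon\dv f$ is effective because $f$ has poles only along $Y$.
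\end{proof}

\begin{corollary}\label{cor:fg}
The algebra $\cO(L)$ is finitely generated, and $X$ is of Fano type if and only if $Y$ is big.
\end{corollary}
\begin{proof}
Both claims are clear if $\cO(L)=\bC$, since the anticanonical class of a variety of Fano type is big. Otherwise Proposition \ref{pr:klt} gives a klt pair $(X,B)$ with $B\sim_\bQ Y\sim-K_X$.

For small rational $\epsilon'>0$ the pair $(X,B+\epsilon'Y)$ is klt, with log canonical class $\epsilon'Y$. Log canonical rings of projective klt pairs are finitely generated \cite[Corollary 1.1.2]{BCHM}. So $\bigoplus_mH^0(mY)$ is finitely generated, and so is its quotient $\cO(L)$ by $\rho-1$.

If $Y$ is big, write $Y\sim_\bQ H+G$ with $H$ ample and $G$ effective. Then $(X,(1-\epsilon')B+\epsilon'G)$ is klt and log Fano.
\end{proof}

To pass from bigness to quasi-affineness we need Lemma \ref{le:curves} on a partial compactification of $L$.

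\begin{theorem}\label{th:qaff}
If $Y$ is big and $\cN,\cN'$ are independent, then $L$ is quasi-affine.
\end{theorem}
\begin{proof}
{\bf A partial compactification.} Being of Fano type, $X$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}. The prime divisor $Y$ has a moving multiple, so $Y$ and $h$ span a two-dimensional cone of movable classes. By the chamber decomposition of \cite{HK}, there is a small $\bQ$-factorial modification $X^+$ of $X$ on which $Y^+$ is semiample and $Y^++\epsilon h^+$ is ample for small $\epsilon>0$. It is klt, because the klt Calabi--Yau pair of Proposition \ref{pr:klt} transfers to it crepantly.

The class $Y+\epsilon h$ is the sum of an ample class and a positive multiple of $Y$. Hence $X\dashrightarrow X^+$ embeds $L$ in $L^+:=X^+\setminus Y^+$, with complement of codimension at least $2$. By semiampleness, $L^+$ is proper over an affine variety. It suffices to show that $L^+$ contains no complete curve, since it is then affine.

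\medskip\noindent{\bf A cycle supported at infinity.} Take a projective resolution $\pi:\widetilde X\to X^+$ that is an isomorphism over $L$, such that $\widetilde X\setminus L=\bigcup G_i$ is a simple normal crossing divisor. Put $U:=\pi^{-1}(L^+)$, and write $h^+,\zeta^+$ also for the pullbacks to $\widetilde X$. By Lemma \ref{le:curves} and the localization sequence,
\begin{equation}\label{eq:cycle}
(h^++\cN)\cdot(\zeta^++\cN')=\sum_i\iota_{i*}\Lambda_i\quad\text{in }\mathrm{CH}^2(\widetilde X\times E)_\bQ,
\end{equation}
where $\Lambda_i\in\Pic(G_i\times E)_\bQ$ and the $\iota_i$ are the inclusions.

Apply both sides, as correspondences, to a non-zero holomorphic $1$-form on $E$. The left side gives zero. So the resulting forms $\alpha_i\in H^0(\Omega^1_{G_i})$ satisfy $\sum\iota_{i*}\alpha_i=0$ in $H^1(\Omega^2_{\widetilde X})$. This Gysin map is the connecting map of the residue sequence
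\[
0\to\Omega^2_{\widetilde X}\to\sum_i\Omega^2_{\widetilde X}(\log G_i)\to\bigoplus_i\Omega^1_{G_i}\to0.
\]
Hence some logarithmic $2$-form has residues $\alpha_i$. It is regular on $L$, and therefore on the smooth locus of $L^+$. Forms on the smooth locus of a klt variety extend to any resolution \cite[Theorem 1.4]{GKKP}. Thus $\alpha_i=0$ whenever $G_i$ meets $U$.

For such $i$ the class $P_i:=\Lambda_i|_{\{g\}\times E}\in\Pic(E)_\bQ$ does not depend on $g\in G_i$. By the seesaw principle, $\Lambda_i$ is the sum of $P_i$ and a class pulled back from $G_i$.

\medskip\noindent{\bf Conclusion.} Let $\Gamma\subset U$ be a complete curve. Restricting \eqref{eq:cycle} to $\Gamma\times E$ and pushing forward to $E$ gives
\[
(h^+\cdot\Gamma)\,\cN'+(\zeta^+\cdot\Gamma)\,\cN=\sum_{G_i\cap U\ne\varnothing}(G_i\cdot\Gamma)\,P_i\quad\text{in }\Pic(E)_\bQ.
\]
The $G_i$ in this sum are $\pi$-exceptional, and the left side vanishes when $\pi$ contracts $\Gamma$. An exceptional divisor that is numerically trivial over $L^+$ is zero \cite[Lemma 3.39]{KM}. Applying this after any linear functional on $\Pic(E)_\bQ$, we find that all these $P_i$ vanish.

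The left side is therefore zero for every $\Gamma$, and independence gives $h^+\cdot\Gamma=0$. But a complete curve in $L^+$ would have positive degree on $h^+$, and would be dominated by some $\Gamma$.
\end{proof}

\section{Constructing functions}\label{se:exist}

Since $h$ is effective and $X$ has Picard number $2$, the divisor $Y$ is big if and only if
\begin{equation}\label{eq:big}
H^0(X,m\zeta+jh)=H^0\bigl(\bP V,(\Sym^m\cQ^*)(j)\bigr)\ne0\quad\text{for some }m>0\text{ and }j\text{ with }\frac jm<\frac{d'}d.
\end{equation}
All positive pairs but one can be handled by counting.

\begin{proposition}\label{pr:big}
If $(d,k)$ is positive and different from $(3,5)$, then $Y$ is big.
\end{proposition}
\begin{proof}
For $d=2$ this is the anticanonical class of a Hirzebruch surface. In general, the Koszul complex attached to the dual of \eqref{eq:Q} gives
\[
\chi(m,j):=\chi\bigl((\Sym^m\cQ^*)(j)\bigr)=\sum_{i=0}^m(-1)^i\binom ki\binom{m-i+d'-1}{d'-1}\binom{j+i+d-1}{d-1}.
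\]
The following choices all have $j/m<d'/d$:
\[
\begin{array}{c|c|l}
(d,k)&(m,j)&\chi(m,j)\\\hline
k\le2&(1,1)&dd'-k\binom{d+1}2\ge d\\
(3,4)&(1,2)&42-40=2\\
(3,3)&(2,3)&210-270+63=3\\
(4,3)&(3,5)&4704-7056+2520-165=3
\end{array}
\]
It remains to see that $h^0\ge\chi$. For $m=1$ this is immediate from \eqref{eq:Q}.

In the last two rows, semicontinuity allows us to replace $\beta$ by a general linear map $V\otimes W\to V'$. Suppose $\cQ^*$ restricts to an $r$-regular bundle on a hyperplane. Its $m$-th symmetric power is then $mr$-regular there \cite[\S1.8]{Laz}. The restriction sequence and Serre vanishing give
\[
H^i\bigl((\Sym^m\cQ^*)(j)\bigr)=0\qquad\text{for }i\ge2,\ j\ge mr-2.
\]
Regularity is an open condition, so one example on the hyperplane suffices in each case.

For $(3,3)$, take $\cO(1)^3$ on the line, whose dual is $1$-regular. For $(4,3)$, take $T_{\bP^2}(-1)\oplus\cQ_2$, where $\cQ_2$ is a locally free cokernel of $\cO(-1)^2\to\cO^4$. Its dual is $2$-regular: we have $H^1(\Omega^1(2))=0$ and $H^1(\cQ_2^*(1))=H^1(\cQ_2(-1))=0$, and $H^2$ of the dual vanishes by the defining sequence.
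\end{proof}

For $(3,5)$ we instead construct sections on the deepest stratum and extend them.

\begin{proposition}\label{pr:35}
If $(d,k)=(3,5)$, then $Y$ is big.
\end{proposition}
\begin{proof}
{\bf Sections on the deepest stratum.} The map $x:A\to Y$ factors through $A/(z_2\leftrightarrow z_3)=\Sym^2E$. Let $\Theta\subset\Sym^2E$ be the image of $\Theta_2$, so that its pullback to $A$ is $\Theta_2+\Theta_3$. Put
\[
\cB:=\cO_X(Y)|_{\Sym^2E}\otimes\cO(-\Theta).
\]
The tautological line at $x(z)$ is the fiber of $\cN'(-z_2-z_3)$ at $z_1$. Numerically, then,
\[
\zeta|_A\equiv\Delta_{12}+\Delta_{13}-z_1^*\cN',\qquad h|_A\equiv\sum_i z_i^*(\text{point}).
\]
On a curve $e\mapsto z+ve$ in $A$, the pullback of $\cB$ has degree
\[
3\bigl((v_1-v_2)^2+(v_1-v_3)^2-8v_1^2\bigr)+8\sum_i v_i^2-(2v_1+3v_2)^2-(2v_1+3v_3)^2.
\]
For $v=(0,1,-1)$ this is $4$, and the curve doubly covers a ruling $R$ of $\Sym^2E$. For $v=(1,-1,0)$ it is $2$, and the curve maps isomorphically to a section $E_p=\{p+e\mid e\in E\}$. Since $E_p^2=E_p\cdot R=1$, we get $\cB\equiv2E_p$.

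The canonical class of $\Sym^2E$ is numerically $R-2E_p$, and $3E_p-R$ is ample. Kodaira vanishing gives $H^1(\cB(-E_p))=0$ for every $p$. Since the $E_p$ cover the surface and $\cB$ has degree $2$ on each, $\cB$ is globally generated. As $\cB^2>0$, it has three algebraically independent sections. We regard them as sections $b_1,b_2,b_3$ of $\cO_X(Y)|_{\Sym^2E}$ vanishing on $\Theta$.

\medskip\noindent{\bf Extension to $X$.} The marked common zero defines a fibration $Y'\to E$ with fibers $\Sigma_1$. The map $z\mapsto(x(z),z_3)$ embeds $A$ in $Y'$ as a divisor that is anticanonical on each fiber. Let $S_0\subset Y'$ be the union of the $(-1)$-curves of the fibers. By \eqref{eq:C}, $S_0|_A=\Theta_2$.

On a fiber, $\cO_X(Y)|_{Y'}(-S_0-A)$ has degree $3-1-2=0$ on the rulings and $-1+1-1=-1$ on the $(-1)$-curve. So it has no cohomology, and restriction is an isomorphism
\[
H^0\bigl(Y',\cO_X(Y)|_{Y'}(-S_0)\bigr)\xrightarrow{\ \sim\ }H^0\bigl(A,\cO_X(Y)|_A(-\Theta_2)\bigr).
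\]
Each $b_i$ thus extends to $Y'$. The extension takes equal values at the two preimages of a general point of $Z$. The hypersurface $Y$ is smooth off $Z$ and has normal crossings generically along $Z$. So the extension descends to $Y$ outside codimension $2$, and hence everywhere. It lifts to some $F_i\in H^0(X,Y)$, because $H^1(\cO_X)=0$.

\medskip\noindent{\bf Bigness.} Restriction to $Z$ shows that $\rho,F_1,F_2,F_3$ are algebraically independent. They define a dominant map $X\dashrightarrow\bP^3$, which we resolve by $\pi:\widetilde X\to X$ and $g:\widetilde X\to\bP^3$. The class $\pi^*Y-g^*\cO(1)$ is effective, and the general fiber of $g$ is a curve.

Suppose $\cN,\cN'$ are independent. By Lemma \ref{le:curves}, every component of that fiber meets $\pi^{-1}(Y)$. So $\pi^*Y$ is $g$-big, $\pi^*Y+g^*\cO(r)$ is big for $r\gg0$, and therefore $Y$ is big.

Now fix $\cN$ and let $\cN'$ vary. For each $(m,j)$ the condition \eqref{eq:big} is closed in $\Pic^8(E)$. These countably many closed sets cover the uncountably many independent choices of $\cN'$. One of them is thus all of $\Pic^8(E)$.
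\end{proof}

\begin{proof}[Proof of Theorems \ref{th:B} and \ref{th:C}]
Theorem \ref{th:obstr} and Propositions \ref{pr:big} and \ref{pr:35} show that $Y$ is big exactly for positive $(d,k)$. Together with Corollary \ref{cor:fg} and Theorem \ref{th:qaff}, these results prove everything but the last sentence of Theorem \ref{th:B}(2).

Let $(d,k)$ be marginal. Then $j:=d'/d$ is an integer and $\chi(1,j)=0$. Let $q$ and $p$ be the projections of the incidence variety $\{(D,z)\mid z\in D\}$ to $\bP V$ and $E$. Since $\cQ=q_*p^*\cN'$, duality for the finite map $q$ gives
\[
H^i(\cQ^*(j))=H^i(E,\mathcal G\otimes\cN'^{-1}),\qquad \mathcal G:=p_*\bigl(\omega_q\otimes q^*\cO(j)\bigr).
\]
Here we use that $\omega_q\otimes q^*\cO(j)$ has degree $j+1$ on the fibers $\bP^{d-2}$ of $p$. The non-zero bundle $\mathcal G$ does not depend on $\cN'$, and $\mathcal G\otimes\cN'^{-1}$ has degree zero. By Atiyah's classification \cite{At}, it has a non-zero section for some $\cN'$.

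This gives $0\ne F\in H^0(X,\zeta+jh)$. The function $F^d/\rho\in\cO(L)$ is non-constant because $Y$ is reduced.
\end{proof}

For $k=2$ the exceptional parameters can be found exactly.

\begin{proposition}\label{pr:k2}
If $k=2$, then $L$ is quasi-affine if and only if $\cN$ is not a tensor power of $\cM$.
\end{proposition}
\begin{proof}
Let $p:E\to\bP^1$ be the double cover defined by $\cM$. View $s$ and $s'$ as sections of $p_*\cN$ and $(p_*\cN)(1)$. The coefficients $F$ of $s\wedge s'$ are sections of $\zeta+h$. If they all vanish at a point of $L$, then $s'/s$ is pulled back from $\bP^1$. So is its polar divisor, and $\cN$ is a power of $\cM$.

Otherwise the non-vanishing loci of the functions $F^dl^2/\rho$, for $l\in H^0(X,h)$, cover $L$. Each is the complement in $X$ of the support of an ample divisor, and so is affine. Hence $L$ is quasi-affine.

Conversely, let $\cN\cong\cM^a$. By Sylvester's theorem, outside a subset of codimension at least $2$ in $\bP(\Sym^{2a-1}W)^*$, the apolar ideal of a binary form is generated by coprime forms $s,s'$ of degrees $a,a+1$. The ideal determines the form up to scaling. So a general line of binary forms gives a complete curve in $L$.
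\end{proof}

\section{Affine leaves}\label{se:aff}

Most of the quasi-affine leaves just obtained are not affine. We give two obstructions.

\begin{proposition}\label{pr:hartogs}
If $k$ has a divisor $g$ with $2\le g<d$, then $L$ is not affine.
\end{proposition}
\begin{proof}
Write $\cM\cong\cA^b$ with $\deg\cA=g$. Choose $0\ne s_0\in H^0(\cN\otimes\cA^{-1})$, sections $u_0,u_1$ of $\cA$ without common zeros, and $c\in V$. We can arrange that $cu_0$ vanishes at no zero of $s_0$.

For $0\neq\xi\in\bC^2$ put $u:=\xi_0u_0+\xi_1u_1$, and choose $v\in\langle u_0,u_1\rangle$ with $u\wedge v=u_0\wedge u_1$. Then $u_0\equiv-\xi_1v$ modulo $u$, so we may set
\[
s:=s_0u-(-\xi_1)^{b+1}c,\qquad s':=s_0v^{b+1}+c\,\frac{u_0^{b+1}-(-\xi_1v)^{b+1}}{u}.
\]
These satisfy
\begin{equation}\label{eq:bezout}
us'-v^{b+1}s=cu_0^{b+1}.
\end{equation}
In particular, the class of $s'$ modulo $sW$ does not depend on the choice of $v$.

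Let $\epsilon:=|\xi|$, and choose $v$ so that $\bar u:=u/\epsilon$ and $\bar v:=\epsilon v$ form a unitary basis. Uniformly as $\epsilon\to0$,
\[
\epsilon^{-1}s=s_0\bar u+O(\epsilon^b),\qquad \epsilon^{b+1}s'=s_0\bar v^{b+1}+O(\epsilon^b).
\]
For small $\epsilon$, a common zero of $s$ and $s'$ would have to lie near a zero of $s_0$, and \eqref{eq:bezout} rules that out. So $\xi\mapsto[s,s']$ is a holomorphic map from a punctured ball in $\bC^2$ to $L$. It approaches $Y$ as $\xi\to0$. If $L$ were affine, Hartogs' theorem would extend it to a map from the whole ball to $L$.
\end{proof}

\begin{proposition}\label{pr:35na}
If $(d,k)=(3,5)$, then $L$ is not affine.
\end{proposition}
\begin{proof}
Put $c:=2\sigma(\cN)-\sigma(\cM)$. The curves $\Theta_2$ and $\Theta_3$ meet transversally in the points
\[
(\sigma(\cN)-2c,\ c+e,\ c-e),\qquad 3e=0.
\]
At most three of these nine points lie outside $A^\circ$. Fix one inside, say $z$, and put $x:=x(z)$. We claim that $\mathrm{ord}_x(f)\ge0$ for all $0\ne f\in\cO(L)$.

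Apply Lemma \ref{le:formal} at $z$, and again with $z_2,z_3$ interchanged. Let $l_2\subset T_xX$ be the $\eta_2$-axis of the first coordinate system and $l_3$ the $\eta_3$-axis of the second. Then $T_xX=T_xZ\oplus l_2\oplus l_3$. Let $\theta_2,\theta_3$ be linear forms that vanish on $l_2\oplus l_3$ and cut out the tangent lines of $\Theta_2,\Theta_3$ in $T_xZ$.

In the first coordinate system, $\theta$ is to first order a combination of $\theta_2$ and $\eta_3$, while $t_1$ is a combination of $\theta_2$, $\theta_3$ and $\eta_3$. Write the initial form of $f$ at $x$ in the variables $(\eta_2,\eta_3,\theta_2,\theta_3)$. By Lemma \ref{le:formal}(b) with $\ell=2$, each of its monomials has non-negative weight for
\[
(-1,2,1,0),\qquad\text{and by symmetry for}\qquad(2,-1,0,1).
\]
These two weights add up to the total degree, which proves the claim.

If $L$ were affine, the valuation $\mathrm{ord}_x$ would thus have a center on $L$. But its center on $X$ is $x\in Y$.
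\end{proof}

One pair remains, and it has an explicit description in terms of conics.

\begin{proposition}\label{pr:33}
Let $(d,k)=(3,3)$. If $\cM^2\not\cong\cN^2$, then $L$ is affine. Otherwise it contains a complete curve.
\end{proposition}
\begin{proof}
If $\cM\cong\cN$, let $(u,v)$ range over the bases of a base-point-free pencil in $V$. The points $[u,v^2]$ form a complete curve in $L$.

Assume from now on that $\cM\not\cong\cN$. Let $U\subset V$ be a pencil with base divisor $B$, so that $\deg B\le1$. The kernel of $U\otimes W\to V'$ is $H^0(\cM\otimes\cN^{-1}(B))$. Hence
\begin{equation}\label{eq:pencil}
UW=H^0(\cN'(-B)),\qquad\text{of dimension }6-\deg B.
\end{equation}
In particular, $\beta$ is onto.

\medskip\noindent{\bf A map to the space of conics.} A point $x=[s,s']$ determines a surjection
\[
m_x:(V/\bC s)\otimes W\to V'/(sW+\bC s').
\]
We view it as a family of $2\times2$ matrices parametrized linearly by $W$. Its determinant $q_x$ is a quadratic form on $W$, defined up to scaling.

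If $q_x=0$, the matrices have a common image line or a common kernel. The first contradicts surjectivity. The second gives a pencil with $\dim UW\le4$, contradicting \eqref{eq:pencil}. So $x\mapsto q_x$ is a morphism $\phi:X\to\bP\Sym^2W^*$.

The form $q_x$ is degenerate exactly when the matrices lie in a tangent hyperplane to the quadric $\{\det=0\}$, that is, when they all send one fixed line into another. This means that $\dim(UW+\bC s')\le5$ for some pencil $U\ni s$. By \eqref{eq:pencil}, that happens exactly when $x\in Y$. Thus $L$ is proper over the affine variety of smooth conics. It is affine as soon as $\phi|_L$ is injective.

\medskip\noindent{\bf The fibers.} By Witt's theorem, a smooth conic has only one determinantal representation $m:\bC^2\otimes W\to\bC^2$, up to changes of bases in the two copies of $\bC^2$. The points of the corresponding fiber of $\phi$ are therefore obtained from the surjections $\psi:V\to\bC^2$ for which $m\circ(\psi\otimes\mathrm{id})$ factors through $V'$. Namely, $\bC s=\ker\psi$ and $sW+\bC s'=\ker(V'\to\bC^2)$.

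The factorization condition is linear in $\psi$. If the fiber has two points, the pencil joining their maps $\psi$ yields a non-constant map from $\bP^1$ to that fiber. Its degree on $h$ is $1$ or $2$, since $\ker\psi$ is given by $2\times2$ minors. Its degree on $Y=3(\zeta+2h)$ is zero. Lemma \ref{le:curves} now gives $\cM^2\cong\cN^2$.

\medskip\noindent{\bf The $2$-torsion case.} Suppose $\cM^2\cong\cN^2$. Then $\cN\cong\tau^*\cM$, where $\tau$ is the translation by a point $e$ of order $2$. Identify $V$ with $W$, so that $\beta(v\otimes w)=\tau^*v\cdot w$.

The kernel of $\beta$ is invariant under exchanging the two factors. It meets $\wedge^2W$ trivially: all elements of $\wedge^2W$ are decomposable, and a non-constant ratio $v/w$, having degree at most $3$, cannot descend to $E/\tau$. So $\ker\beta\subset\Sym^2W$.

This kernel is annihilated by the quadratic forms $w\mapsto w(z)w(z+e)$, for $z\in E$. They span a base-point-free linear system of conics, which has a smooth member by Bertini's theorem. Use that member to identify $W$ with $(\mathfrak{sl}_2,\det)$. Matrix multiplication then kills $\ker\beta$, since $w^2=-\det w$.

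Take $m(c\otimes w):=wc$, and $\psi_c(v):=vc$ for $[c]\in\bP^1$. The maps $\psi_c$ satisfy the factorization condition and have distinct kernels. They give a complete curve in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The case $d=2$ is \cite[Theorem B]{Chi}. If $k=1$, then $\cQ\cong T_{\bP V}(-1)\oplus\cO$, so $\cQ^*(1)$ is globally generated and $\zeta+h$ is nef. Hence $Y=d(\zeta+h)+h$ is ample and $L$ is affine.

Now let $d\ge3$ and $k\ge2$. If $L$ is affine, then $(d,k)$ is positive by Theorem \ref{th:B}. Proposition \ref{pr:hartogs} excludes $(d,2)$, $(3,4)$ and $(4,3)$, and Proposition \ref{pr:35na} excludes $(3,5)$. Proposition \ref{pr:33} settles $(3,3)$.
\end{proof}

\section{Remarks on the literature}\label{se:lit}

Finkelberg, Matviichuk and Polishchuk \cite{FMP} relate Feigin--Odesskii leaves to elliptic zastava spaces and elliptic Coulomb branches. The coordinates $(z_i,y_i)$ are standard in that subject. Taking leading exponents, as in Lemma \ref{le:poles}, is the elliptic counterpart of the filtration of Coulomb branch algebras by dominant coweights \cite{BFN}.

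That connection also suggested the form of Theorem \ref{th:B}. The degree of $B_f$ on a curve of direction $v$ is
\[
\sum_{i<j}(\lambda_i-\lambda_j)(v_i-v_j)^2-d'\sum_i\lambda_iv_i^2.
\]
This is the Hessian at $\lambda$ of the Intriligator--Morrison--Seiberg prepotential \cite{IMS} of five-dimensional pure $SU(d)$ gauge theory at infinite coupling, with Chern--Simons level $d'$ up to sign. Positivity of that Hessian underlies the criteria of \cite{JKVZ} for the existence of such theories.

In this dictionary our sporadic positive pairs are $SU(3)_6$, $SU(3)_7$, $SU(3)_8$ and $SU(4)_7$, and our marginal pairs are $SU(3)_9$ and $SU(4)_8$. The two pairs removed by Theorem \ref{th:obstr}(b) are $SU(5)_8$ and $SU(6)_9$. Both are left undetermined in the classification of Bhardwaj and Zafrir \cite[\S2.4]{BZ}, and evidence against the first is given in \cite{KKKL}. Our proofs do not use this correspondence, and we make no claim about the field theories themselves.

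Finally, Theorem \ref{th:qaff} is an analogue of Kaledin's theorem that the twistor deformation of a symplectic resolution, along an ample class, has affine generic fiber \cite{Kal}. Here the point $\cN^{d'}\otimes\cN'^{-d}\in\Pic^0(E)$ plays the role of the twistor parameter, and being non-torsion replaces being generic.

\end{document}
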